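\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Lyapunov exponents in non-generic directions]
{Lyapunov exponents in non-generic directions on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

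\begin{abstract}
We show that, in every component of every stratum of Abelian differentials, any list $1=\lambda_1>\lambda_2\geq\dots\geq\lambda_g\geq0$ is the Kontsevich--Zorich spectrum of an ergodic measure of the Teichm\"uller flow. Thus Forni's inequality $\lambda_2<1$ is the only constraint. The same holds for the tangent part of the Hodge bundle over any orbit closure. Each stratum also contains a dense set of square-tiled surfaces on which every spectrum occurs, for a set of directions of Hausdorff dimension larger than $1/2$. As an application, the Lyapunov spectrum of a wind-tree table with Veech parameters is either the square $[0,1)^2$ or its diagonal, and it is the square whenever the two sides of the obstacle are different.
\end{abstract}

\maketitle

\section{Introduction}

The orbits of a linear flow on a translation surface of genus $g$ wind around the surface at several polynomial speeds. Zorich~\cite{Zo} discovered that these speeds are the Lyapunov exponents $1=\lambda_1\geq\dots\geq\lambda_g\geq0$ of what is now called the Kontsevich--Zorich (KZ) cocycle over the Teichm\"uller flow $(g_t)$. The same mechanism gives the diffusion rate $2/3$ of the periodic wind-tree model~\cite{DHL}.

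In almost every direction the exponents are those of an $\SL(2,\RR)$-invariant measure~\cite{CE}, and much is known about them~\cite{Fo,AV}. Other directions are governed by other $(g_t)$-invariant measures. For these, Forni~\cite{Fo} proved that $\lambda_2<1$, and Veech knew that $\lambda_2$ may vanish on periodic orbits in genus two (see~\cite{Mat}). Forni and Matheus~\cite{FM} describe a complete study of the spectra of all invariant measures as ``a very hard task''.

Answering a question of Zorich, Crovisier, Hubert, Lanneau and Pardo~\cite{CHLP} proved that all diffusion rates in $[0,1]$ occur on the wind-tree tables with Veech parameters. For a family of tables they also found the interior of the set of pairs of exponents, which they present as the first explicit description of this kind in dimension two. We determine the whole set of spectra, boundary included, in all strata.

Let $\cN$ be a $\GL^+(2,\RR)$-orbit closure, and let $H$ be the projection of its real tangent bundle to absolute cohomology. The \emph{rank} of $\cN$ is $\frac12\dim H$. We write it $m+1$ and always assume $m\geq1$. If $\cN$ is a component of a stratum, then $H$ is the full Hodge bundle and $m=g-1$. An ergodic $(g_t)$-invariant probability measure on the unit area locus $\cN^{(1)}$ has non-negative exponents $1,\lambda_2,\dots,\lambda_{m+1}$ on $H$. Let $\Lambda(\cN)$ be the set of all the vectors $(\lambda_2,\dots,\lambda_{m+1})$ so obtained. By Forni's theorem it is contained in
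$$
\Delta_m=\{\alpha\in\RR^m;\ 1>\alpha_1\geq\dots\geq\alpha_m\geq0\}.
$$
For $X\in\cN$, let $H_0(X)\subset H$ be the symplectic orthogonal of the tautological plane. We denote by $\kappa(X,t)\in\RR^m$ the logarithms of the $m$ largest singular values, in decreasing order, of the KZ cocycle on $H_0(X)$ at time $t$, for the Hodge norm.

\begin{Theorem}\label{t:main}
For any orbit closure $\cN$ of rank $m+1$ one has
$$\Lambda(\cN)=\Delta_m.$$
More precisely, for each $\alpha\in\Delta_m$ there is a compact $(g_t)$-invariant set $K\subset\cN^{(1)}$ of positive topological entropy such that $\kappa(X,t)=t\alpha+O(\log t)$, uniformly for $X\in K$ and $t\geq2$.
\end{Theorem}

In particular any pattern of multiple or vanishing exponents occurs. Let $\gamma_t(p)$ be the vertical segment of length $t$ starting at $p$, closed up by a path of bounded length.

\begin{Corollary}\label{c:dev}
Let $1=\lambda_1>\lambda_2\geq\dots\geq\lambda_g\geq0$. Every component of a stratum in genus $g\geq 2$ contains a surface $X$ with uniquely ergodic vertical flow and the following property. There is a flag $H^1(X,\RR)=F_1\supset\dots\supset F_{g+1}$, with $\dim F_i=2g+1-i$, such that
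$$
\limsup_{t\to\infty}\frac{\log(1+|c(\gamma_t(p))|)}{\log t}=\lambda_i
$$
for all $c\in F_i\setminus F_{i+1}$ and all points $p$ with infinite forward orbit.
\end{Corollary}

The main step in the proof shows that, at low speed, one can prescribe the cocycle itself. Fix a right-invariant Riemannian metric on $\Sp(2m,\RR)$.

\begin{Theorem}\label{t:univ}
For any orbit closure $\cN$ of rank $m+1$ there are $\beta>0$ and a compact set $K\subset\cN^{(1)}$ with the following property. For every $\beta$-Lipschitz path $P\colon[0,\infty)\to\Sp(2m,\RR)$ with $P(0)=\mathrm{id}$, there are a surface $X$ with forward orbit in $K$ and a symplectic isomorphism $\iota\colon\RR^{2m}\to H_0(X)$ such that $\|\iota w\|_{g_tX}\asymp\|P(t)w\|$, uniformly in $w$ and $t$.
\end{Theorem}

\subsection*{Directions on a fixed surface}
Zorich's question concerns the directions $\theta$ on a single table. Its analogue for the full spectrum has a positive answer on a dense set of surfaces. Let $r_\theta$ denote the rotation of angle $\theta$.

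\begin{Theorem}\label{t:origami}
Let $\cN$ be an orbit closure of rank $m+1$ defined over $\QQ$, for instance a component of a stratum. The square-tiled surfaces $Y$ with the following properties are dense in $\cN$.
\begin{enumerate}
\item For every $\alpha\in\overline{\Delta}_m$, the set of $\theta$ such that $\kappa(r_\theta Y,t)/t\to\alpha$ has Hausdorff dimension larger than $1/2$ if $\alpha_1<1$, and equal to $1/2$ if $\alpha_1=1$.
\item Let $f_1\geq\dots\geq f_m\geq0$ be functions on $[0,\infty)$ with Lipschitz constant smaller than $1$. For some $\theta$, the forward orbit of $r_\theta Y$ is bounded and $\kappa(r_\theta Y,t)=f(t)+O(1)$.
\item Every $\alpha\in\Delta_m$ is the spectrum of an ergodic measure on the Teichm\"uller curve of $Y$.
\end{enumerate}
\end{Theorem}

The second item is in the spirit of Roy's theorem in the parametric geometry of numbers~\cite{Roy}.

\subsection*{The wind-tree model}
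Let $\mathcal E\subset(0,1)^2$ be the set of obstacle sizes $(a,b)$ for which the compact surface associated to the wind-tree table is a Veech surface. It contains all rational pairs. Horizontal and vertical diffusion are governed by two rank two subbundles $E^+,E^-$ of the Hodge bundle. As in~\cite{CHLP}, let $\Lambda(a,b)$ be the set of pairs $(\lambda^+(\mu),\lambda^-(\mu))$ of their exponents, where $\mu$ ranges over the ergodic measures on the Teichm\"uller curve. Each such pair is the pair of diffusion rates of some direction~\cite[Remark~4.3]{CHLP}.

By~\cite[Theorem~1.4]{CHLP}, $\Lambda(a,b)$ contains $(0,1)^2$ when $a$ and $b$ are quotients of odd integers. For $a=b=1/2$ it is a segment, and~\cite[Remark~1.8]{CHLP} asks for intermediate shapes. There are none.

\begin{Theorem}\label{t:wind}
For any $(a,b)\in\mathcal E$, the set $\Lambda(a,b)$ is either the square $[0,1)^2$ or its diagonal. It is the square whenever $a\neq b$.
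\end{Theorem}

\subsection*{Cocycles over hyperbolic surfaces}
Theorems~\ref{t:origami} and~\ref{t:wind} rely on a criterion which does not involve translation surfaces. Let $\Gamma\subset\SL(2,\RR)$ be a torsion-free lattice. We give $\HH$ curvature $-4$ and choose $o\in\HH$ so that $d(o,\gamma o)=\log\|\gamma\|$. Let $\rho\colon\Gamma\to\Sp(V)$ be a representation. Let $(\|\cdot\|_z)_{z\in\HH}$ be Euclidean norms on $V$ such that $\|\rho(\gamma)v\|_{\gamma z}=\|v\|_z$ and such that the functions $z\mapsto\log\|v\|_z$, $v\neq0$, are uniformly Lipschitz. For $\xi\in\partial\HH$, let $\xi(t)$ be the ray from $o$ to $\xi$. The cocycle $A^t(\xi)$ is the identity map from $(V,\|\cdot\|_o)$ to $(V,\|\cdot\|_{\xi(t)})$.

\begin{Theorem}\label{t:crit}
Assume that $V$ is an orthogonal sum of symplectic planes $W_1,\dots,W_m$, and that:
\begin{itemize}
\item[(a)] some parabolic $\gamma\in\Gamma$ preserves each $W_i$ and acts on it by a unipotent $u_i\neq\mathrm{id}$;
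\item[(b)] for each $i$, some $b_i\in\Gamma$ acts trivially on $W_j$ for $j\neq i$, and acts on $W_i$ by a map $a_i$ which does not preserve the fixed line of $u_i$;
\item[(c)] $\rho$ is not injective.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item For $\alpha\in[0,1]^m$, the set of $\xi$ such that $A^t(\xi)$ has singular values $e^{\pm\alpha_it+o(t)}$ has Hausdorff dimension at least $1/2$. The inequality is strict if $\alpha\in[0,1)^m$.
\item If $f_1,\dots,f_m\geq0$ have Lipschitz constant smaller than $1$, then along some ray that is bounded modulo $\Gamma$ the singular values are $e^{\pm f_i(t)+O(1)}$.
\item For $\alpha\in[0,1)^m$, some compactly supported ergodic measure has exponents $\pm\alpha_i$. If the planes $W_i$ are $\Gamma$-invariant, one can require that $\pm\alpha_i$ be the exponents on $W_i$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
General convexity results for sets of Lyapunov vectors are proved in~\cite{BS,CHLP}. They realize interior points only, and boundary points need not be realized in general (see~\cite{BS}). To reach the boundary we steer a flag, an idea borrowed from Bochi, Bonatti and D\'iaz~\cite{BBD}. Theorem~\ref{t:main} may also be compared with the flexibility program of~\cite{BKR}, where the system varies instead of the measure. It says nothing about the complement of $H$ in the Hodge bundle of a proper orbit closure.
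\end{Remark}

\subsection*{Structure of the paper}
Section~\ref{s:hyp} contains the proof of Theorem~\ref{t:crit}.

Section~\ref{s:back} recalls the facts we use about translation surfaces, and Section~\ref{s:par} produces parabolic elements of every rank.

In Section~\ref{s:control} we show that parabolic elements of rank one allow us to control the cocycle, and we prove Theorem~\ref{t:univ}.

In Section~\ref{s:main} we use those of higher rank to approach the vertices of $\overline\Delta_m$, and we prove Theorem~\ref{t:main}.

Sections~\ref{s:origami} and~\ref{s:wind} are devoted to Theorems~\ref{t:origami} and~\ref{t:wind}.

\section{Cocycles over hyperbolic surfaces}\label{s:hyp}

In this section we prove Theorem~\ref{t:crit}. Long cusp excursions are used in~\cite[Section~6]{CHLP} to produce exponents close to $1$. Here we insert bounded elements between the excursions, and these decide on which planes the next excursion has an effect.

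\subsection{Products of long excursions}

\begin{Lemma}\label{l:ping}
Let $u\in\SL(2,\RR)$ be a non-trivial unipotent with fixed line $\ell$, and let $\mathcal A\subset\SL(2,\RR)$ be a finite set of matrices which do not preserve $\ell$. There are $N_0$ and a compact set $\Omega\subset P^1(\RR)\setminus\{\ell\}$ such that, for all products $P,P'$ of matrices $u^na$ with $|n|\geq N_0$ and $a\in\mathcal A$,
$$
\log\|P'P\|=\log\|P'\|+\log\|P\|+O(1),
$$
and $P^{-1}\ell\in\Omega$ unless $P$ is the empty product.
\end{Lemma}

\begin{proof}
We may assume $\mathcal A=\mathcal A^{-1}$. Choose closed intervals $J'\subset\operatorname{int}J$ around $\ell$ such that $\Omega=\bigcup_a aJ$ avoids $\ell$. For $|n|$ large, $u^na$ maps $J$ into $J'$ and at least doubles the vectors with direction in $J$. The most contracted direction of a non-empty product $P$ is therefore outside $J$, so that $\|Pv\|\asymp\|P\|\|v\|$ for $v$ with direction in $J'$. This gives the first claim. If $P=u^{n_j}a_j\cdots u^{n_1}a_1$, then $P^{-1}\ell=a_1^{-1}(u^{-n_1}a_2^{-1})\cdots(u^{-n_{j-1}}a_j^{-1})\ell\in a_1^{-1}J$.
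\end{proof}

Replacing $\gamma$ by its square, we assume that it is unipotent. For non-zero $\eta\in\{-1,0,1\}^m$ put $b_\eta=b_1^{\eta_1}\cdots b_m^{\eta_m}$, and let $b_0$ be a non-trivial element of $\ker\rho$. No $b_\eta$ fixes the fixed point of $\gamma$. Indeed the stabilizer of this point is infinite cyclic, so its elements commute with $\gamma$ and $\rho$ is injective on it.

Given sequences $(\eta_j)$ and $(n_j)$, with all $|n_j|$ large, we set
$$
w_j=\gamma^{n_j}b_{\eta_j}\cdots\gamma^{n_1}b_{\eta_1},\qquad t_j=\log\|w_j\|,\qquad s_i(j)=\log\|\rho(w_j)|_{W_i}\|.
$$
By Lemma~\ref{l:ping},
\begin{equation}\label{e:time}
|t_j-t_{j-1}-\log|n_j||\leq C_0,\qquad d(w_k^{-1}o,w_j^{-1}o)=|t_j-t_k|+O(1).
\end{equation}
Hence $w_j^{-1}o$ converges to a point $\xi\in\partial\HH$ and lies at bounded distance from $\xi(t_j)$. Since $\|v\|_{w_j^{-1}o}=\|\rho(w_j)v\|_o$, the singular values of $A^t(\xi)$ are
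\begin{equation}\label{e:sv}
\exp\big(\pm s_i(j)+O(1+|t-t_j|)\big),\qquad 1\leq i\leq m.
\end{equation}

\subsection{Dimension of the level sets}

\begin{proof}[Proof of Theorem~\ref{t:crit}(1)]
Let $\ell$ and $\Omega$ be given by Lemma~\ref{l:ping} for $\gamma$ and the $b_\eta$. Fix $q$ such that the sets $\gamma^{n}\Omega$, $n\in q\ZZ$, are pairwise disjoint. The integers $n_j$ will be chosen at random, and they determine the $\eta_j$ by the following rule: $\eta_1=(1,\dots,1)$, and for $j\geq2$,
$$
\eta_{j,i}=1\ \text{ if }\ s_i(j-1)<\alpha_it_{j-1},\qquad \eta_{j,i}=0\ \text{ otherwise.}
$$

Assume first $\alpha\in[0,1)^m$. We choose the $n_j$ independently in $q\ZZ\cap[N,RN]$, giving $n$ the probability $1/(Zn)$, where $Z$ is the normalizing constant. We fix $R\geq 2$ so that $Z\geq2e^{C_0}$ for all large $N$.

On $W_i$, a step with $\eta_{j,i}=1$ adds a new factor $u_i^{n_j}a_i$. A step with $\eta_{j,i}=0$ only replaces the last factor $u_i^{n}a_i$, where $n\geq n_{j-1}$, by $u_i^{n+n_j}a_i$. By Lemma~\ref{l:ping},
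$$
s_i(j)-s_i(j-1)=\eta_{j,i}\log N+O(\log R),\qquad t_j-t_{j-1}=\log N+O(\log R).
$$
Fix $N$ large. If $\alpha_i>0$, the quantity $s_i(j)-\alpha_it_j$ moves by bounded steps, upwards when it is negative and downwards otherwise. So it is bounded. If $\alpha_i=0$, then $w_j$ acts on $W_i$ by $u_i^{n_1+\dots+n_j}a_i$ and $s_i(j)=O(\log j)$. By~\eqref{e:sv}, the point $\xi$ belongs to the required level set.

Distinct finite sequences $(n_1,\dots,n_j)$ give distinct elements of $\Gamma$. If one sequence extends the other, this follows from~\eqref{e:time}. Otherwise let $k$ be the first index where they differ. Both have the same $\eta_k$, so an equality would read $P\gamma^{n_k}=P'\gamma^{n'_k}$, with $P,P'$ as in Lemma~\ref{l:ping} and not both empty. Then $\gamma^{-n_k}P^{-1}\ell=\gamma^{-n_k'}P'^{-1}\ell$, which contradicts the choice of $q$ or the fact that $\ell\notin\Omega$.

By~\eqref{e:time} and the choice of $R$, the probability of $(n_1,\dots,n_j)$ is at most $2^{-j}e^{-t_j}\leq e^{-(1+\varepsilon)t_j}$, for some $\varepsilon>0$. Let $J\subset\partial\HH$ be an interval of length $e^{-2t}$. If $\xi\in J$ and $j$ is the last index with $t_j\leq t$, then $w_j^{-1}o$ lies in a ball of bounded radius which depends only on $J$. This leaves boundedly many sequences $(n_1,\dots,n_j)$. So $\xi\in J$ has probability $O(|J|^{(1+\varepsilon)/2})$, and the mass distribution principle gives dimension at least $(1+\varepsilon)/2$.

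If some $\alpha_i$ equals $1$, we choose instead $n_j$ uniformly in $q\ZZ\cap[N+j,2(N+j)]$. The increments of $t_j$ and $s_i(j)$ are now $\log(N+j)+O(1)$ and $\eta_{j,i}\log(N+j)+O(1)$. Hence $t_j\sim j\log j$, and the rule gives $s_i(j)-\alpha_it_j=O(j)$. A finite sequence has probability $e^{-t_j+O(j)}$. The ball above has radius $O(\log t)$, so it contains $t^{O(1)}$ points of $\Gamma o$. Thus $\xi\in J$ has probability at most $e^{-t+o(t)}$, and the dimension is at least $1/2$.
\end{proof}

\subsection{Prescribed growth}

\begin{proof}[Proof of Theorem~\ref{t:crit}(2) and (3)]
Let $\varepsilon_0=(-1,\dots,-1)$. For $\varepsilon_1,\varepsilon_2,\ldots\in\{\pm1\}^m$ we consider the words
$$
w_{2k}=\gamma^{N}b_{\varepsilon_k}\,\gamma^{-N}b_{(\varepsilon_k+\varepsilon_{k-1})/2}\;w_{2k-2}.
$$
Put $A_i=a_iu_i^Na_iu_i^{-N}$ and $S_i(k)=\varepsilon_{1,i}+\dots+\varepsilon_{k,i}$. By induction on $k$,
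\begin{equation}\label{e:block}
\rho(w_{2k})|_{W_i}=a_i^{-(1+\varepsilon_{k,i})/2}A_i^{S_i(k)}.
\end{equation}
Since $a_i$ moves the fixed line of $u_i$, we have $|\operatorname{tr}A_i|\asymp N^2$. So $A_i$ is hyperbolic, and the logarithm $\chi_i$ of its spectral radius is $2\log N+O(1)$. The time step $t_{2k}-t_{2k-2}$ is also $2\log N+O(1)$. We fix $N$ so large that $\chi_i$ exceeds the variation of $f_i$ during any time step. We take $\varepsilon_{k,i}=1$ exactly when $\chi_iS_i(k-1)<f_i(t_{2k-2})$. Then $\chi_iS_i(k)-f_i(t_{2k})$ is bounded, and (2) follows from~\eqref{e:sv} and~\eqref{e:block}. The ray is bounded modulo $\Gamma$ because the time steps are bounded.

When $f_i(t)=\alpha_it$, formula~\eqref{e:block} also shows that the cocycle between any two times $t'<t$ has norm $e^{\alpha_i(t-t')+O(1)}$ on $W_i$. The resulting estimate on singular values passes to the compact $\omega$-limit set of the ray. Any ergodic measure on this set satisfies (3).
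\end{proof}

\section{Translation surfaces}\label{s:back}

We refer to~\cite{FM} for an introduction to the notions used here.

\subsection{Orbit closures}
Consider the Teichm\"uller space of marked translation structures on a surface $(S,\Sigma)$, in a given stratum. The period map $\Per(X)=(x,y)$ records the real and imaginary parts of the $1$-form in $H^1(S,\Sigma;\RR)$. It is a local homeomorphism, equivariant under the mapping class group and under $\GL^+(2,\RR)$. These two actions commute, and $g_t$ acts by $(x,y)\mapsto(e^tx,e^{-t}y)$. Along a path on which $x$ is constant, the vertical measured foliation does not change. The same holds for $y$ and the horizontal foliation.

By~\cite{EMM}, an orbit closure $\cN$ is the image of a connected component $\tN$ of $\Per^{-1}(T\times T)$, for some subspace $T\subset H^1(S,\Sigma;\RR)$. The translates of $\tN$ under the mapping class group form a locally finite family. Let $G$ be the stabilizer of $\tN$. As usual we separate the branches at self-intersections and identify $\cN$ with $\tN/G$. Only finitely many translates of $\tN$ contain a given $X\in\tN$, so a finite index subgroup of the affine group of $X$ lies in $G$.

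The image $H$ of $T$ in $H^1(S,\RR)$ is symplectic~\cite{AEM}. We write $\ip{\cdot}{\cdot}$ for the intersection form on $H$ and on $T$, so that $X$ has area $\ip xy$. A vector of $T$ and its image in $H$ are denoted by the same letter. Orthogonals are taken in $H$. Thus $H_0(X)=\{x,y\}^\perp$, and the KZ cocycle is the identity map from $(H,\|\cdot\|_X)$ to $(H,\|\cdot\|_{g_tX})$.

We use the following results.
\begin{itemize}
\item[(F)] \cite[Section~2]{Fo}. One has $|\frac{d}{dt}\log\|v\|_{g_tX}|\leq1$ for all $v\neq0$. For $v\in H_0(X)$, the bound can be replaced by a constant smaller than $1$ as long as $g_tX$ lies in a given compact subset of the stratum.
\item[(EMM)] \cite[Theorem~2.1 and Proposition~2.16]{EMM}. There are countably many orbit closures. The orbit of a surface under the lower triangular subgroup of $\GL^+(2,\RR)$ has the same closure as its full orbit.
\item[(EFW)] \cite[Theorems~1.1--1.3]{EFW}. There is a finite union of proper orbit closures in $\cN$ such that, for any Veech surface $Y\in\cN$ outside it, the monodromy of the Teichm\"uller curve of $Y$ is Zariski dense in $\Sp(H_0(Y))$.
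\end{itemize}

\subsection{Cylinders}
A surface $X\in\tN$ is \emph{vertically periodic of rank $k$} if it is a union of closed vertical cylinders whose core curves $a_1,\dots,a_q$ span a subspace of dimension $k$ in $T^*$. Let $w_i$ be the widths and $c_i=y(a_i)$ the circumferences. Let $a_i^*\in H^1(S,\Sigma;\ZZ)$ count the crossings of the $i$-th cylinder. Then $x=\sum w_ia_i^*$ and $\ip{a_i^*}{v}=v(a_i)$. Two cylinders are in the same \emph{class} if their core curves are proportional in $T^*$.
\begin{itemize}
\item[(W)] \cite[Theorem~1.10 and Section~4]{Wr}. There is a vertically periodic surface of rank $m+1$ in $\tN$. On any vertically periodic surface, $\sum_{i\in J}w_ia_i^*\in T$ for each class $J$.
\end{itemize}

\subsection{Boxes}
Let $C,D\subset T$ be open convex cones such that $\ip xy>0$ for all non-zero $x\in\overline C$ and $y\in\overline D$. A \emph{box} over $C\times D$ is the image $B\subset\tN$ of a continuous section $(x,y)\mapsto X(x,y)$ of $\Per$. Boxes are open and invariant under positive diagonal matrices. Every point of $\tN$ lies in a box whose cones are as narrow as we wish.

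\section{Parabolic elements}\label{s:par}

Let $X$ be vertically periodic of rank $k$. For $n\in\ZZ^q$, the multi-twist $\tau_n$ acts on cohomology by $v\mapsto v+\sum n_iv(a_i)a_i^*$. We call $X$ \emph{vertically parabolic} if $\tau=\tau_n$ belongs to $G$ for some positive $n$ proportional to the vector of moduli $(w_i/c_i)$. In this case $\tau$ is affine, so it preserves the $\GL^+(2,\RR)$-orbit of $X$. The map $N=\tau-\mathrm{id}$ satisfies
\begin{equation}\label{e:N}
N^2=0,\qquad Ny=cx\ \text{ with } c>0,\qquad \ip{Nv}{v'}=\sum n_iv(a_i)v'(a_i).
\end{equation}
Hence the kernel of $N$ in $H$ is the common kernel of the $a_i$. The image $N(H)$ is the orthogonal of this kernel. It is an isotropic space of dimension $k$ which contains $x$, and we denote it by $I(X)$. If $k=1$, then $Nv$ is a fixed multiple of $\ip xv x$ for all $v\in T$.

In this section we show that parabolic surfaces of each rank are dense. For strata and $k=1$ this amounts to the density of one-cylinder surfaces, observed in~\cite{KZ}. We start with a standard collapsing argument.

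\begin{Lemma}\label{l:collapse}
Let $X\in\tN$ be vertically periodic, with no horizontal saddle connection. Let $J$ be a non-empty union of classes and $x'=\sum_{i\in J}w_ia_i^*$. The segment $((1-s)x+sx',y)$, $0\leq s\leq1$, lifts to a path in $\tN$ from $X$ to a vertically periodic surface with core curves $a_i$, $i\in J$.
\end{Lemma}

\begin{proof}
Fix $j\in J$. The horizontal flow is minimal. Cut $X$ along the central curve of the $j$-th cylinder, and along each horizontal separatrix until it first meets this curve. We get rectangles, each horizontal side of which consists of two separatrix segments. Multiplying the widths $w_i$, $i\notin J$, by $1-s$ changes only the lengths of these segments. The lengths are affine in $s$ and remain at least $w_j/2$. So the same gluing defines a continuous path of surfaces in the stratum up to $s=1$. At $s=1$ the cylinders of $J$ fill the surface. By (W) the periods stay in $T\times T$, so the path stays in $\tN$.
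\end{proof}

Any vertically periodic surface satisfies the assumption of the lemma after a shear $y\mapsto y+sx$, for all but countably many $s$.

\begin{Proposition}\label{p:dense}
For $1\leq k\leq m+1$, the vertically parabolic surfaces of rank $k$ are dense in $\tN$.
\end{Proposition}

\begin{proof}
By (W) and Lemma~\ref{l:collapse}, there is a vertically periodic surface of rank $k$. It remains so when $y$ varies in a small open subset of $T$. The proper orbit closures in $\cN$ confine $y$ to countably many proper subspaces, so we may assume that the surface has dense orbit. Lower triangular matrices and $G$ preserve vertical periodicity and the rank. By (EMM), the vertically periodic surfaces of rank $k$ are dense.

Let $X$ be one of them. For $\theta\in\RR^q$, let $X_\theta$ be obtained by giving $\theta_i$ turns to the $i$-th cylinder, so that $X_{\theta+n}=\tau_nX_\theta$. The set $E=\{\theta;\ X_\theta\in\tN\}$ is the linear space $\{\theta;\ \sum\theta_ic_ia_i^*\in T\}$. Its translates $E+n=\{\theta;\ X_\theta\in\tau_n\tN\}$ form a locally finite family, so $E$ is rational. It contains $(w_i/c_i)$. Choose a nearby rational point $\theta\in E$ and change the widths to $\theta_ic_i$. The new surface is in $\tN$ and has commensurable moduli. It therefore has an affine multi-twist, a power of which lies in $G$.
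\end{proof}

The same holds for the horizontal direction. Consider a box over $C\times D$. If $X(x,y)$ is vertically parabolic of rank one, then so is $X(x,y')$ for all $y'\in D$, because the widths and the ratios of the circumferences do not change. We then call $x$ a \emph{vertical vector}, and we define \emph{horizontal vectors} $y\in D$ in the same way.

\begin{Corollary}\label{c:rankone}
In any box, vertical vectors are dense in $C$ and horizontal vectors are dense in $D$. For such vectors $x,y$ and for arbitrarily large $s,s'$, there are elements of $G$ which preserve the $\GL^+(2,\RR)$-orbit of $X(x,y)$ and act on $T$ by
$$
U_x^s\,v=v+s\ip xv x,\qquad L_y^{s'}v=v+s'\ip vy y .
$$
\end{Corollary}

\section{Control of the cocycle}\label{s:control}

The element $L_y^{s'}U_x^s$ acts trivially on $\{x,y\}^\perp$. When several such elements are concatenated, the cocycle on $H_0$ only sees the passage from one space $\{x,y\}^\perp$ to the next. We show that these passages generate the whole symplectic group.

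\subsection{Transitions}
For cones, we write $C'\Subset C$ when $\overline{C'}\setminus\{0\}\subset C$. Let $B,B'$ be boxes over $C\times D$ and $C'\times D'$, with sections $X,X'$. An element $\phi\in G$ is a \emph{transition} from $B$ to $B'$ if
$$
\phi D\Subset D',\qquad \phi^{-1}C'\Subset C,\qquad \phi B\cap B'\neq\emptyset.
$$
In this case
\begin{equation}\label{e:markov}
\phi X(x,y)=X'(\phi x,\phi y)\qquad\text{for all }(x,y)\in\phi^{-1}C'\times D.
\end{equation}
Indeed both sides are continuous on a convex set, have the same periods, and agree at one point. It follows that a composition of transitions is a transition.

\begin{Lemma}\label{l:trans}
Let $X(x,y)\in B\cap B'$, where $x$ is a vertical vector and $y$ a horizontal vector. For $s,s'$ large, $\phi=L_y^{s'}U_x^s$ is a transition from $B$ to $B'$. As $s,s'\to\infty$, the cones $\phi D$ and $\phi^{-1}C'$ shrink to the rays of $y$ and $x$. Moreover, there is a transition from any box to any other.
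\end{Lemma}

\begin{proof}
As $s,s'\to\infty$ we have
$$
\frac{\phi v}{ss'}\to\ip xv\ip xy\,y,\qquad \frac{\phi^{-1}v}{ss'}\to\ip vy\ip xy\,x,
$$
which gives the claims on cones. The $\GL^+(2,\RR)$-orbit of $X(x,y)$ is parametrized, through periods, by the positive bases of the plane spanned by $x$ and $y$. It is preserved by $\phi$. After rescaling its two periods, the point of this orbit with periods $(\phi^{-1}x,y)$ tends to $X(x,y)$. So it lies in $B$. Its image has periods $(x,\phi y)$ and lies in $B'$ for the same reason.

By Corollary~\ref{c:rankone} this applies to any two boxes that meet. The last claim follows since $\tN$ is connected.
\end{proof}

We now fix a box $B_0$ over $C\times D$, a vertical vector $x_0\in C$ and a horizontal vector $y_0\in D$ with $\ip{x_0}{y_0}=1$. The projection $\tN\to\cN$ is locally injective on a dense open set. So we may assume that it is injective on the slice
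$$
B_0'=\{X(x,y)\in B_0;\ \ip{x_0}y=\ip xy=1\}.
$$
A \emph{loop} is a transition from $B_0$ to itself.

\subsection{The reduced cocycle}
For non-zero $u\in H$, let $Q(u)=u^\perp/\RR u$. If $\ip uv\neq0$, then $\{u,v\}^\perp$ projects isomorphically onto both $Q(u)$ and $Q(v)$. This gives a symplectic isomorphism
\begin{equation}\label{e:h}
h_{u,v}\colon Q(u)\to Q(v),\qquad [w]\mapsto\Big[w-\frac{\ip wv}{\ip uv}\,u\Big],
\end{equation}
whose inverse is $h_{v,u}$. Put $W=Q(x_0)\simeq\{x_0,y_0\}^\perp$. For a loop $\phi$ and a non-zero $v\in\overline D$, define
$$
M(\phi,v)=h_{\phi v,x_0}\circ\phi\circ h_{x_0,v}\in\Sp(W),\qquad t(\phi,v)=\log\frac{\ip{x_0}{\phi v}}{\ip{x_0}v}.
$$
These depend only on the ray of $v$. They are cocycles: $M(\psi\phi,v)=M(\psi,\phi v)M(\phi,v)$ and $t(\psi\phi,v)=t(\psi,\phi v)+t(\phi,v)$. Let $\cS$ be the semigroup of loops such that $t(\phi,v)\geq1$ for all $v$.

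\begin{Lemma}\label{l:real}
Let $\cS_0\subset\cS$ be finite. For a sequence $\phi_1,\phi_2,\ldots$ in $\cS_0$, put $\Phi_j=\phi_j\cdots\phi_1$ and $t_j=t(\Phi_j,y_0)$. There are $X\in B'_0$ and a symplectic isomorphism $\iota\colon W\to H_0(X)$ such that, for all $j\geq0$:
\begin{itemize}
\item $\Phi_jg_{t_j}X$ lies in a compact subset of $B_0'$, and its real part lies in $\phi_{j+1}^{-1}C$;
\item $\|\iota w\|_{g_{t_j}X}\asymp\|M(\Phi_j,y_0)w\|$ for all $w\in W$.
\end{itemize}
The compact set and the constants depend only on $\cS_0$.
\end{Lemma}

\begin{proof}
Since $\Phi_{j+1}^{-1}C\Subset\Phi_j^{-1}C$, these cones have a common vector $x$. We normalize it by $\ip x{y_0}=1$ and put $X=X(x,y_0)$. By~\eqref{e:markov},
$$\Phi_jg_{t_j}X=X(e^{t_j}\Phi_jx,\,e^{-t_j}\Phi_jy_0)\in B_0'.$$
The real part lies in $\phi_{j+1}^{-1}C\Subset C$. The imaginary part is $y_0$ or lies in $\phi_jD\Subset D$. This proves the first item.

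For each point $X(x',y')$ of $B_0'$, identify $\{x',y'\}^\perp\simeq Q(y')$ with $W$ through $h_{y',x_0}$. At $X$ this defines $\iota$. Under these identifications $\Phi_j$ becomes $M(\Phi_j,y_0)$, and on a compact set the Hodge norms are comparable to a fixed norm on $W$.
\end{proof}

\subsection{Approximation of an arbitrary matrix}

\begin{Proposition}\label{p:control}
For every $h\in\Sp(W)$ there are loops $\chi_n\in\cS$ such that, uniformly in $v$, the matrix $M(\chi_n,v)$ tends to $h$ and the ray of $\chi_nv$ tends to that of $y_0$.
\end{Proposition}

\begin{proof}
Let $x\in C$ be vertical, $y\in D$ horizontal, and $\phi_{x,y}=L_y^{s'}U_x^s$. By Lemma~\ref{l:trans} and its proof, $\phi_{x,y}\in\cS$ for $s,s'$ large. We claim that, uniformly in $v$,
\begin{equation}\label{e:lim}
M(\phi_{x,y},v)\longrightarrow h_{y,x_0}\,h_{x,y}\,h_{v,x}\,h_{x_0,v}\qquad(s,s'\to\infty).
\end{equation}
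Represent a class of $Q(v)$ by $w\in\{v,x\}^\perp$. Then $w$ also represents its image under $h_{v,x}$. As $U=U_x^s$ fixes $w$, the image of the class in $Q(Uv)$ is represented by
$$w'=w-\frac{\ip wy}{\ip{Uv}y}\,Uv\in y^\perp .$$
The vector $w'$ is fixed by $L_y^{s'}$, so it represents the image in $Q(\phi_{x,y}v)$. The rays of $Uv$ and $\phi_{x,y}v$ tend to those of $x$ and $y$. Hence~\eqref{e:lim} follows from~\eqref{e:h}.

Let $\mathcal G$ be the set of $h\in\Sp(W)$ that are uniform limits of functions $M(\chi,\cdot)$ with $\chi\in\cS$. It is a closed semigroup. For $(x,y)=(x_0,y_0)$ the limit in~\eqref{e:lim} is the identity, and $\phi_{x_0,y_0}$ sends all rays close to that of $y_0$. Considering $\phi_{x,y}\phi_{x_0,y_0}$, we get
$$h_{y,x_0}\,h_{x,y}\,h_{y_0,x}\,h_{x_0,y_0}\in\mathcal G.$$
By Corollary~\ref{c:rankone} and continuity, this holds for all $x\in C$ and $y\in D$.

Take $x=x_0+\varepsilon a$ and $y=y_0+\delta a$, where $a\in T$ is orthogonal to $x_0,y_0$ and $\varepsilon,\delta$ are small. Let $w\in\{x_0,y_0\}^\perp$ and $k=\ip aw$. By~\eqref{e:h}, the successive images of $w$ are represented by
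$$
w,\qquad w-\varepsilon k\,y_0,\qquad w-\varepsilon k\,y_0+\delta k\,x,\qquad w+2\varepsilon\delta k\,a+\delta k\,x_0 .
$$
So $\mathcal G$ contains the transvection $w\mapsto w+2\varepsilon\delta\ip aw a$. The product $\varepsilon\delta$ may have either sign. Thus $\mathcal G$ contains all transvections, and $\mathcal G=\Sp(W)$. Composing at the end with $\phi_{x_0,y_0}$ gives the condition on rays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
Identify $W$ with $\RR^{2m}$. By Proposition~\ref{p:control} and compactness, there is a finite set $\cS_0\subset\cS$ with the following property: if $d(h,\mathrm{id})\leq2$, then some $\phi\in\cS_0$ satisfies $d(M(\phi,v),h)\leq1$ for all $v$. Let $1/\beta$ be the maximum of $t(\phi,v)$ over $\phi\in\cS_0$ and all $v$.

We choose $\phi_j\in\cS_0$ inductively so that $M_j=M(\Phi_j,y_0)$ satisfies $d(M_j,P(t_j))\leq2$. Given $\phi_1,\dots,\phi_j$, let $\phi_{j+1}$ be associated to $h=P(t_j)M_j^{-1}$. By right invariance, $d(M_{j+1},P(t_j))\leq1$. By the choice of $\beta$, $d(P(t_j),P(t_{j+1}))\leq1$. This completes the induction. The steps $t_{j+1}-t_j$ are bounded, so Lemma~\ref{l:real} concludes.
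\end{proof}

\section{Vertices and faces}\label{s:main}

In this section we prove Theorem~\ref{t:main}. The vertices of $\overline\Delta_m$ are $0$ and the vectors $\nu_k=(1,\dots,1,0,\dots,0)$ with $k$ ones, $1\leq k\leq m$. Fix a Euclidean structure on $W$ compatible with the symplectic form. For $h\in\Sp(W)$, let $\kappa(h)\in\RR^m$ be the logarithms of its $m$ largest singular values.

\subsection{Vertices}

\begin{Lemma}\label{l:vertex}
For $1\leq k\leq m$ and $n$ large, there are loops $\phi_n\in\cS$ such that $t(\phi_n,v)=\log n+O(1)$ uniformly in $v$, and $\kappa(M(\phi_n,y_0))=\nu_k\log n+O(1)$.
\end{Lemma}

\begin{proof}
Let $X$ be vertically parabolic of rank $k+1$, with periods $(x,y)$ and multi-twist $\tau=\mathrm{id}+N$. Let $X'$ be its image by a quarter turn, with periods $(-y,x)$. Take boxes $B_1\ni X$ and $B_2\ni X'$, over $C_1\times D_1$ and $C_2\times D_2$. Since $Ny=cx$, we may shrink $D_1$ around $y$ and $C_2$ around $-y$ so that
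$$N(\overline D_1\setminus\{0\})\subset D_2,\qquad -N(\overline C_2\setminus\{0\})\subset C_1.$$
Then $\tau^nD_1\Subset D_2$ and $\tau^{-n}C_2\Subset C_1$ for $n$ large. In the $\GL^+(2,\RR)$-orbit of $X$, the point with periods $(ncx-y,y)$ lies in $B_1$. Its image by $\tau^n$ has periods $(-y,y+ncx)$ and lies in $B_2$. So $\tau^n$ is a transition from $B_1$ to $B_2$.

Fix transitions $\psi$ from $B_0$ to $B_1$ and $\psi'$ from $B_2$ to $B_0$, and let $\phi_n=\psi'\tau^n\psi$. The estimate on $t$ holds because $\phi_nv/n\to\psi'N\psi v\in D$.

On $H$, the map $\phi_n$ has $k+1$ singular values of order $n$ and $k+1$ of order $1/n$. The others are of order $1$. It sends the plane spanned by $\phi_n^{-1}x_0$ and $y_0$ to the plane spanned by $x_0$ and $\phi_ny_0$, with singular values of order $n$ and $1/n$. These planes stay in a compact family of symplectic planes. The remaining singular values are therefore comparable to those of the restriction of $\phi_n$ to the orthogonal. Up to bounded identifications, this restriction is $M(\phi_n,y_0)$.
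\end{proof}

\subsection{Steering a flag}
Let $\mathcal F$ be the compact manifold of isotropic flags $F=(F_1\subset\dots\subset F_m)$ in $W$. Define $\sigma(h,F)\in\RR^m$ by requiring that $\sigma_1+\dots+\sigma_i$ be the logarithm of the Jacobian of $h|_{F_i}$. This is an additive cocycle. We use the following elementary facts. The last one comes from the singular value decomposition.
\begin{itemize}
\item The orthogonal symplectic maps act transitively on $\mathcal F$.
\item For each $F$, the map $h\mapsto\sigma(h,F)$ is onto $\RR^m$.
\item There is $\varepsilon_0>0$ such that each $h$ has a flag $F(h)$ with $\sigma(h,F)=\kappa(h)+O(1)$ for all $F$ within distance $\varepsilon_0$ of $F(h)$, uniformly in $h$.
\end{itemize}

Let $Z$ be the compact space of pairs $z=(v,F)$, where $v$ is a ray of $\overline D$ and $F\in\mathcal F$. Loops act on $Z$ by $\phi z=(\phi v,M(\phi,v)F)$. Fix $\alpha\in\Delta_m$ and consider the continuous additive cocycle
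$$
c(\phi,z)=\sigma(M(\phi,v),F)-t(\phi,v)\,\alpha\in\RR^m .
$$

\begin{Lemma}\label{l:steer}
For every $z\in Z$ and every unit vector $u\in\RR^m$, one has $\sup_{\phi\in\cS}c(\phi,z)\cdot u=+\infty$.
\end{Lemma}

\begin{proof}
Write $\alpha=\sum p_k\nu_k$, where $p_k\geq0$ and $\sum p_k=\alpha_1<1$. Let $k\in\{1,\dots,m\}$ maximize $\nu_k\cdot u$.

Assume first $\nu_k\cdot u\leq0$. Then $\alpha\cdot u\leq0$. Given $R>0$, choose $h$ with $\sigma(h,F)=Ru$. The loops of Proposition~\ref{p:control} satisfy $c(\chi_n,z)\cdot u\geq R-1$ for $n$ large.

Assume now $\nu_k\cdot u>0$. Then $\alpha\cdot u\leq\alpha_1\,\nu_k\cdot u$, so $(\nu_k-\alpha)\cdot u>0$. Let $\phi_n$ be given by Lemma~\ref{l:vertex}. Along a subsequence, the flags $F(M(\phi_n,y_0))$ converge to some $F_\infty$. With $x_n=\phi_n^{-1}x_0\in C$, we have $M(\phi_n,v')=\phi_nh_{v',x_n}h_{x_0,v'}$. Hence
$$
M(\phi_n,y_0)^{-1}M(\phi_n,v')=h_{y_0,x_0}\,h_{x_n,y_0}\,h_{v',x_n}\,h_{x_0,v'}.
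$$
This tends to the identity as $v'\to y_0$, uniformly in $n$. By Proposition~\ref{p:control}, we can fix $\chi\in\cS$ with $\chi z$ as close to $(y_0,F_\infty)$ as we wish. Along the subsequence we then get $c(\phi_n\chi,z)=(\nu_k-\alpha)\log n+O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Lemma~\ref{l:trans}, applied to two non-proportional vertical vectors, gives $\psi_1,\psi_2\in\cS$ such that the cones $C^{(e)}=\psi_e^{-1}\overline C$, $e=1,2$, meet only at $0$. Apply Lemma~\ref{l:steer} at the point $\psi_ez$. For each $z$, $u$ and $e$, we obtain $\phi\in\cS\psi_e$ with $c(\phi,z)\cdot u>1$. Note that $\phi^{-1}C\subset C^{(e)}$. By compactness, $\phi$ can always be taken in a fixed finite set $\cS_0$. Let $R$ bound $|c|$ on $\cS_0\times Z$.

\emph{Construction of the orbits.} Fix $z_0=(y_0,F)$ and let $(e_j)\in\{1,2\}^{\mathbb N}$. We define $\phi_j\in\cS_0$ inductively. Put $s_j=c(\Phi_j,z_0)$. Let $\phi_{j+1}$ be associated to $z=\Phi_jz_0$, $e=e_{j+1}$ and $u=-s_j/|s_j|$, with $u$ a fixed unit vector if $s_j=0$. Then
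$$|s_{j+1}|^2\leq|s_j|^2-2|s_j|+R^2 .$$
So $|s_j|$ decreases whenever it exceeds $R^2/2$, and the $s_j$ are uniformly bounded. Let $X$ be the surface given by Lemma~\ref{l:real}.

\emph{Singular values.} Use orthonormal symplectic frames adapted to the successive flags. In these frames the matrices $M(\phi_j,\Phi_{j-1}y_0)$ are bounded and triangular. Since $s_j-s_i$ is bounded, the product of those with indices in $(i,j]$ has diagonal entries of modulus $\exp(\pm\alpha_k(t_j-t_i)+O(1))$. The exterior powers of these matrices are triangular as well. An entry of a product of $n$ triangular matrices is a sum of polynomially many terms in $n$, each with a bounded number of off-diagonal factors. Hence the logarithm of the norm of the $k$-th exterior power of the product is
$$(\alpha_1+\dots+\alpha_k)(t_j-t_i)+O(\log(j-i+1)),\qquad 1\leq k\leq m.$$
The steps $t_{j+1}-t_j$ are bounded and at least $1$. By Lemma~\ref{l:real}, $\kappa(g_sX,t)=t\alpha+O(\log t)$, uniformly in $s\geq0$, in $t\geq2$ and in the sequence $(e_j)$. This estimate passes to the closure $K^+\subset\cN^{(1)}$ of the union of all these forward orbits. The set $K^+$ is compact, and we put $K=\bigcap_{t\geq0}g_tK^+$. Every ergodic measure on $K$ has spectrum $\alpha$.

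\emph{Entropy.} Consider two sequences that first differ at index $j+1$. They have the same time $t_j=O(j)$. At that time the two orbits are represented in a fixed compact subset of $B_0'$, with real parts in $C^{(1)}$ and $C^{(2)}$. As $B_0'$ injects into $\cN$, they are a definite distance apart. We thus have $2^j$ orbits in $K^+$ which are separated in time $O(j)$. So $K^+$ has positive entropy. Its invariant measures are carried by $K$, and the variational principle concludes. \qed

\begin{proof}[Proof of Corollary~\ref{c:dev}]
Take an ergodic measure with the given spectrum. For almost every surface, the vertical flow is uniquely ergodic by Masur's criterion~\cite{Mas}. By~\cite[Theorem~2]{DHL}, which holds for any ergodic measure, the upper limit in the statement is the positive part of the Lyapunov exponent of $c$. It remains to refine the Oseledets flag.
\end{proof}

\section{Square-tiled surfaces}\label{s:origami}

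In this section $T$ is defined over $\QQ$. We construct surfaces to which Theorem~\ref{t:crit} applies.

\begin{Proposition}\label{p:two}
There is a dense set of square-tiled surfaces $Y\in\tN$ with the following property. On $H_0(Y)$, the vertical multi-twist acts by $\mathrm{id}+N$, where the image of $N$ is a Lagrangian subspace $E$, and the horizontal multi-twist acts by a non-trivial transvection along a vector $w\in E$.
\end{Proposition}

\begin{proof}
Any open subset of $\tN$ contains a vertically periodic surface $X$ of rank $m+1$, with periods $(x,y_1)$. Perturbing the widths in the rational space $T\cap\operatorname{span}(a_i^*)$, we make $x$ rational. After a small shear there is no horizontal saddle connection. Apply Lemma~\ref{l:collapse} to the union of two classes. We get a rational class $x'$ and a surface $X'$ of rank two, with $I(X')\subset I(X)$. The path from $X$ to $X'$ extends to a section $X(\cdot,\cdot)$ of $\Per$ over $[x,x']\times\mathcal V$, where $\mathcal V\subset T$ is a small ball around $y_1$.

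By Corollary~\ref{c:rankone}, there is $y\in\mathcal V$ such that $X(x',y)$ is horizontally parabolic of rank one. Let $L=L_y^s\in G$ with $s$ large. The class $Lx'=x'+s\ip{x'}y y$ is rational, and it has a positive rational multiple $z\in\mathcal V$ close to $y$. We set $Y=X(x,z)$. This surface is close to $X$. It has rational periods, so it is square-tiled.

The vertical cylinders of $Y$ are those of $X$. To find the horizontal ones, note that $LX(x',y)$ is vertically periodic with real part $Lx'$. It lies in the same $\GL^+(2,\RR)$-orbit as $X(x',z)$. So $X(x',z)$ is horizontally periodic, and its core curves are the images by $L$ of those of $X'$. The same holds for $Y$, since $z$ is constant along the path from $X(x',z)$ to $Y$. Thus, on $H$, the nilpotent parts of the two multi-twists of $Y$ have images $I(X)\ni x$ and $LI(X')\ni z$.

Both multi-twists preserve $H_0(Y)$ and the tautological plane, and their nilpotent parts have rank one on this plane. On $H_0(Y)$ the images are therefore $E=I(X)\cap H_0(Y)$, which is isotropic of dimension $m$, and the line $LI(X')\cap H_0(Y)$.

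Let $w$ be a non-zero vector of the plane $I(X')$ orthogonal to $y$. Then $Lw=w$, so $w$ lies in both isotropic spaces $I(X)$ and $LI(X')$. It is thus orthogonal to $x$ and $z$, that is, $w\in H_0(Y)$. So $w$ belongs to $E$ and spans the line above.
\end{proof}

We use the criterion of Singh and Venkataramana~\cite[Theorem~1.2]{SV}. Criteria of this kind were applied to square-tiled surfaces of low genus in~\cite{HM,BK}.
\begin{itemize}
\item[(SV)] Consider a Zariski dense subgroup of an integral symplectic group. Assume that it contains transvections along three independent vectors whose span $V'$ is not isotropic. Assume also that these transvections generate a non-trivial map of $V'$ which is trivial on the radical of $V'$ and on the quotient by this radical. Then the subgroup has finite index.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:origami}]
Let $Y$ be as in Proposition~\ref{p:two} and outside the nowhere dense set of (EFW). Let $\Gamma\subset G$ be a torsion-free subgroup of finite index in its affine group. It acts on the Teichm\"uller disc of $Y$ as a lattice. Its representation $\rho$ on $V=H_0(Y)$ has Zariski dense image, and the Hodge norms are Lipschitz by (F). Taking powers, we assume that the vertical multi-twist $\gamma$ and the horizontal one $\gamma'$ lie in $\Gamma$. We write $\rho(\gamma)=\mathrm{id}+N$ and $\rho(\gamma')=R_w$, where $w$ is rational and $R_uv=v+s\ip uv u$ for a fixed rational $s\neq0$. Let us check the assumptions of Theorem~\ref{t:crit}.

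(c) Since $w\in E=\ker N$, the maps $\rho(\gamma)$ and $\rho(\gamma')$ commute. The parabolic elements $\gamma$ and $\gamma'$ do not.

(a) Let $E'$ be a rational Lagrangian complement of $E$. By~\eqref{e:N}, the form $\ip{N\cdot}{\cdot}$ is positive definite on $E'$. Take a rational orthogonal basis $(v_i)$ for it, and let $W_i$ be spanned by $v_i$ and $Nv_i$.

(b) For $m=1$ this follows from Zariski density. Let $m\geq2$. By Zariski density there is $w'\in\rho(\Gamma)w$ with $\ip w{w'}\neq0$ and $Nw'\notin\RR w$. Write $Nw'=rw+e$ with $r\in\QQ$ and $\ip e{w'}=0$. Then $e\in E\setminus\RR w$. Choose integers $p\neq0$ and $q$ such that $pr+qs\ip w{w'}=0$. The vector
$$w''=\rho(\gamma^p\gamma'^q)\,w'=w'+pe$$
also lies in $\rho(\Gamma)w$, so $R_w,R_{w'},R_{w''}\in\rho(\Gamma)$. The span $V'$ of $w,w',w''$ has dimension three and radical $\RR e$. The map $R_{w''}R_{w'}^{-1}$ is trivial on $\RR e$ and on $V'/\RR e$, and it sends $w$ to $w+sp\ip{w'}w e\neq w$. By (SV), $\rho(\Gamma)$ has finite index in the integral symplectic group of $V$. In particular it contains a non-trivial transvection along each $v_i$, and this gives $b_i$.

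Theorem~\ref{t:crit} now yields all the claims except the upper bound on the dimension when $\alpha_1=1$. In that case, by (F), the geodesic spends a zero proportion of its time in each compact set. Such directions form a set of dimension at most $1/2$ by~\cite{AS}.
\end{proof}

\section{Joint diffusion}\label{s:wind}

In this section we prove Theorem~\ref{t:wind}. We recall the setting from~\cite{DHL} and~\cite[Section~4]{CHLP}. The compact surface of the table is an unramified $(\ZZ/2)^2$-cover of the L-shaped surface $L_{a,b}$, the unit square with an $a\times b$ corner removed. The spaces $E^\pm$ are, in some order, the twisted cohomology groups $H^1(L_{a,b},\chi_1)$ and $H^1(L_{a,b},\chi_2)$. Here the character $\chi_1$ changes sign at each crossing of the vertical side of the obstacle, and $\chi_2$ at each crossing of its horizontal side.

Let $(a,b)\in\mathcal E$. Let $\Gamma$ be a torsion-free subgroup of finite index in the affine group which preserves $E^\pm$. We may assume that the representations $\rho^\pm\colon\Gamma\to\SL(2,\ZZ)$ have torsion-free images. Let $K^\pm$ be their kernels.

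\begin{Lemma}\label{l:trace}
There are parabolic elements $\gamma,\gamma'\in\Gamma$, unipotent on $E^\pm$, and $s>0$ such that the traces of $\gamma\gamma'$ on the two spaces are $2+s(1-b+ab)$ and $2+s(1-a+ab)$.
\end{Lemma}

\begin{proof}
The horizontal cylinders of $L_{a,b}$ have moduli $1-b$ and $b/(1-a)$. The vertical ones have moduli $1-a$ and $a/(1-b)$. Let $\gamma$ and $\gamma'$ be horizontal and vertical multi-twists in $\Gamma$, of opposite signs, whose twisting numbers in $L_{a,b}$ are even and equal to $s_1$ and $s_2$ times the moduli. A cylinder contributes to the action on $H^1(L_{a,b},\chi_1)$ exactly when $\chi_1$ is trivial on its core curve. This is the case for the first horizontal cylinder and for both vertical ones. The core curve of the former meets each vertical core curve once. The trace is therefore
$$2+s_1s_2(1-b)\Big(1-a+\frac a{1-b}\Big)=2+s_1s_2(1-b+ab).$$
The case of $\chi_2$ is symmetric.
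\end{proof}

In particular $\rho^\pm(\gamma)\neq\mathrm{id}$, and the groups $\rho^\pm(\Gamma)$ are non-elementary.

\begin{Lemma}\label{l:rigid}
If one of $K^+,K^-$ contains the other, then $\rho^+$ and $\rho^-$ are conjugate in $\operatorname{PSL}(2,\RR)$, and $\lambda^+(\mu)=\lambda^-(\mu)$ for every ergodic measure $\mu$.
\end{Lemma}

\begin{proof}
Say $K^-\subset K^+$. Let $\varphi^\pm\colon\HH\to\HH$ be the period maps of $E^\pm$. They are holomorphic, $\rho^\pm$-equivariant and non-constant. The map $\varphi^-$ induces a non-constant holomorphic map from $\mathcal C=\HH/\Gamma$ to $\mathcal C^-=\HH/\rho^-(\Gamma)$. It extends over the cusps, so it is a map of algebraic curves. Let $\mathcal Z$ be a component of the normalization of $\mathcal C\times_{\mathcal C^-}\mathcal C$.

A point of $\mathcal Z$ lifts to a pair $(z,z')\in\HH^2$ with $\varphi^-(z)=\varphi^-(z')$. The lift is unique up to pairs of elements of $\Gamma$ with the same image under $\rho^-$, hence under $\rho^+$. So $\delta=d(\varphi^+(z),\varphi^+(z'))$ is a well-defined function on $\mathcal Z$. The distance is plurisubharmonic on $\HH^2$, and strictly so off the diagonal. Hence $\delta$ is subharmonic. By the Schwarz lemma, it is Lipschitz for the hyperbolic metric of $\mathcal Z$. Near a puncture $\zeta=0$ it is thus $O(\log\log|\zeta|^{-1})$, and it extends subharmonically to the compactification. It follows that $\delta$ is constant, and strict plurisubharmonicity forces $\delta=0$.

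Therefore $\varphi^+=F\circ\varphi^-$ for a holomorphic map $F$. It is defined on the complement of a discrete subset of $\HH$, so it extends to $F\colon\HH\to\HH$. By the Kontsevich--Forni formula~\cite{Fo,FM}, the exponent of the Haar measure on $E^\pm$ is the mean over $\mathcal C$ of $\|d\varphi^\pm\|^2$, for the hyperbolic metrics. Both exponents equal $2/3$ by~\cite[Section~4]{DHL}. By the Schwarz--Pick lemma, $F$ is an isometry. It conjugates the two representations and identifies the two Hodge norms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wind}]
By Forni's inequality, $\Lambda(a,b)\subset[0,1)^2$.

Assume that neither kernel contains the other. We apply Theorem~\ref{t:crit} with $W_1=E^+$ and $W_2=E^-$. Assumption (a) holds by Lemma~\ref{l:trace}. The group $\rho^+(K^-)$ is a non-trivial normal subgroup of a torsion-free non-elementary Fuchsian group, so it preserves no line. This gives $b_1\in K^-$, and $b_2\in K^+$ is found in the same way. The commutator of $b_1$ and $b_2$ lies in $K^+\cap K^-$. If it were trivial, $b_1$ and $b_2$ would have a common non-trivial power, since $\Gamma$ is free, and this power would lie in $K^+\cap K^-$. So (c) holds, and $\Lambda(a,b)=[0,1)^2$.

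Otherwise Lemma~\ref{l:rigid} applies, and $\Lambda(a,b)$ is contained in the diagonal. It is the whole diagonal of $[0,1)^2$, because $\max(\lambda^+,\lambda^-)$ takes all values in $[0,1)$ by~\cite[Section~6]{CHLP}. In this case the two traces in Lemma~\ref{l:trace} are equal, so $a=b$.
\end{proof}

\end{document}
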